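\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[The plt criterion for K-stability]{A short proof of the plt criterion
for uniform K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\JNA}{J^{\mathrm{NA}}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
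\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujita proved that K-semistability and uniform K-stability of a log Fano pair
are detected by the invariant $\hat\beta$ of plt-type divisors. His proof starts
from the valuative criterion and runs a further minimal model program to reach
such divisors. We remove this step: a comparison of two log discrepancies shows
that the divisors behind the valuative criterion are already of plt type. We
also reduce the other ingredient, a volume estimate, to a dimension count.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

The ground field $\Bbbk$ is algebraically closed of characteristic zero.
Throughout, $(X,\Delta)$ is a \emph{log Fano pair} of dimension $n\geq 1$: a
projective klt pair, with $\Delta$ an effective $\Q$-divisor, for which
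$L:=-(K_X+\Delta)$ is ample. We put $V:=(L^{\cdot n})$ and use the terminology
of \cite{KM}. By work of Fujita \cite{FujA} and Li \cite{Li}, K-semistability
and uniform K-stability of $(X,\Delta)$ can be read from the prime divisors over
$X$. Fujita \cite{FujC} later refined this criterion, and our aim is a short
proof of the refinement. We begin with the notation.

\begin{definition}\label{div_dfn}
Let $F$ be a prime divisor over $X$. Divisors defining the same valuation are
identified.
\begin{enumerate}
\item
$A(F)\in\Q_{>0}$ denotes the log discrepancy of $F$ with respect to
$(X,\Delta)$. Log discrepancies are extended homogeneously to the
\emph{divisorial valuations} $b\cdot\ord_F$, $b\in\Q_{>0}$.
\item
$F$ is \emph{primitive} if it lies on a normal variety $Y$ with a projective
birational morphism $\sigma\colon Y\to X$ for which $-F$ is $\Q$-Cartier and
$\sigma$-ample. Define $\Delta_Y$ by
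\begin{equation}\label{crepant}
K_Y+\Delta_Y+F=\sigma^*(K_X+\Delta)+A(F)F.
\end{equation}
If in addition $(Y,\Delta_Y+F)$ is plt, then $F$ is \emph{plt-type}.
\item
A \emph{special test configuration} is a normal $\G_m$-variety $\sX$ with an
equivariant projective morphism $t\colon\sX\to\A^1$ and an equivariant
identification $\sX\setminus\sX_0=X\times(\A^1\setminus\{0\})$ over $\A^1$, such
that $(\sX,\sB)$ is plt and $-(K_\sX+\sB)$ is ample. Here $\sB$ is the sum of
the fiber $\sX_0$ and the closure of $\Delta\times(\A^1\setminus\{0\})$. The
fiber $\sX_0$ is then a prime divisor. We call $F$ \emph{special} if, for some
such $\sX$, the restriction of $\ord_{\sX_0}$ to $\Bbbk(X)\subset\Bbbk(X)(t)$ is
$c\cdot\ord_F$ with $c\in\Z_{>0}$.
\end{enumerate}
\end{definition}

\begin{definition}[{see \cite{FujA,FujC}}]\label{F_dfn}
Let $F$ be a prime divisor over $X$. For $kL$ Cartier, let
$H^0(kL-xF)\subset H^0(X,kL)$ consist of the sections $s$ with
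$\ord_F(s)\geq x$.
\begin{enumerate}
\item
$F$ is \emph{dreamy} if $\bigoplus_{k,i\geq 0}H^0(krL-iF)$ is a finitely
generated algebra, where $r>0$ and $rL$ is Cartier.
\item
$\vol(L-xF)$ is the limit of $n!\,k^{-n}\dim H^0(kL-kxF)$ as $k\to\infty$ with
$kL$ Cartier (it exists by \cite[Example 11.4.7]{Laz}). We write
\begin{gather*}
\tau(F):=\sup\{x>0\mid\vol(L-xF)>0\},\\
S(F):=\frac1V\int_0^{\tau(F)}\vol(L-xF)\,dx.
\end{gather*}
\item
In this notation, Fujita's invariants are
\begin{gather*}
\beta(F):=V\cdot(A(F)-S(F)),\qquad j(F):=V\cdot(\tau(F)-S(F)),\\
\hat\beta(F):=1-S(F)/A(F).
\end{gather*}
\end{enumerate}
\end{definition}

Like \cite{FujC}, we take the valuative criterion as known.

\begin{thm}[{\cite[\S 6]{FujA}; see also \cite{Li,LX}}]\label{vst_thm}
Special divisors are dreamy. For each $\delta\in[0,1)$, the conditions below are
equivalent.
\begin{itemize}
\item[(a)]
$\DF\geq\delta\cdot\JNA$ on all normal ample test configurations of
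$(X,\Delta;L)$.
\item[(b)]
$\beta(F)\geq\delta\cdot j(F)$ for all prime divisors $F$ over $X$.
\item[(c)]
$\beta(F)\geq\delta\cdot j(F)$ for all dreamy $F$.
\item[(d)]
$\beta(F)\geq\delta\cdot j(F)$ for all special $F$.
\end{itemize}
\end{thm}

By definition, $(X,\Delta)$ is \emph{K-semistable} if (a) holds for $\delta=0$,
and \emph{uniformly K-stable} if it holds for some $\delta\in(0,1)$. The
definitions of $\DF$ and $\JNA$ (see \cite{BHJ}) will not be needed.

\begin{remark}\label{input_rmk}
Conditions (a)--(c) are those of \cite[Theorem 6.5]{FujA}. Listing (d) adds
nothing to the prerequisites of \cite{FujC}, because (c)$\Rightarrow$(a) is
proved in \cite{FujA} as (c)$\Rightarrow$(d)$\Rightarrow$(a). Namely, by the
method of Li and Xu \cite{LX} it suffices to check (a) on nontrivial special
test configurations. Each of these defines a special divisor $F$, which is
dreamy, and has $\DF=c\beta(F)/V$ and $\JNA=cj(F)/V$. See
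\cite[Corollary 6.11 and Theorem 6.12]{FujA}.
\end{remark}

Here is the theorem that we reprove.

\begin{thm}[{Main Theorem; Fujita \cite{FujC}}]\label{mainthm}
Let $(X,\Delta)$ be a log Fano pair.
\begin{enumerate}
\item
$(X,\Delta)$ is K-semistable if and only if $\hat\beta(F)\geq 0$ for all
plt-type prime divisors $F$ over $(X,\Delta)$.
\item
Each of the conditions below is equivalent to uniform K-stability of
$(X,\Delta)$.
\begin{itemize}
\item[(i)]
For some $\varepsilon\in(0,1)$, all prime divisors $F$ over $X$ satisfy
$\hat\beta(F)\geq\varepsilon$.
\item[(ii)]
For some $\varepsilon\in(0,1)$, all dreamy $F$ satisfy
$\hat\beta(F)\geq\varepsilon$.
\item[(iii)]
For some $\varepsilon\in(0,1)$, all plt-type $F$ satisfy
$\hat\beta(F)\geq\varepsilon$.
\end{itemize}
\end{enumerate}
\end{thm}

Two steps separate Theorem \ref{mainthm} from Theorem \ref{vst_thm}. The first
is the bound $S(F)\leq\frac{n}{n+1}\tau(F)$. In \cite{FujC} it comes from
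differentiability of the volume and log-concavity of restricted volumes. We
obtain it by multiplying by one section that does not vanish along $F$.

The second step is to reach plt-type divisors. In \cite{FujC} one perturbs a
boundary on a log resolution, runs a minimal model program to obtain a new
divisor, and compares the two values of $\hat\beta$. We keep the divisor that we
have. If $F$ is special, one identity transfers the plt property of $(\sX,\sB)$
to $(Y,\Delta_Y+F)$. The minimal model program is still used inside
Theorem \ref{vst_thm}, but our deduction of Theorem \ref{mainthm} from it needs
no minimal model program, perturbation, complement or vanishing theorem.

\begin{remark}[Earlier work]\label{credit_rmk}
\begin{enumerate}
\item
That special divisors are plt-type is known; our contribution is the direct
argument. The statement follows from Zhuang's characterization of special
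divisors \cite[Theorem 4.12]{XuS}, which refines the description of weakly
special divisors as lc places of complements \cite[Appendix A]{BLX}. For the
counterpart on the cone over $X$, see \cite{LWX}. Zhou \cite{Zhou} gives another
route to plt models, by basis type divisors and a minimal model program. The
proof of the valuative criterion itself was simplified in \cite{FujD}.
\item
Closest in method to Proposition \ref{special_prop} is the work of Liu
\cite{Liu}. He computes log discrepancies of Gauss extensions, and characterizes
special valuations among the lc places of a fixed log Calabi--Yau pair as the
maximal elements of a partial order. We use no Calabi--Yau boundary, and compare
$F$ with all divisors over $X$. Identity \eqref{key} belongs to the formalism of
\cite{BHJ}; for $u=v$ it is essentially \cite[Claim 5.4]{FujA}.
\item
The computation in Lemma \ref{plt_lem} occurs in the proof of
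\cite[Corollary 3.2]{FujC}; compare \cite[Proposition 4.11]{BJ}. The lower and
upper bounds for $S(F)$ in Proposition \ref{tau_prop} are due to
\cite[Lemma 2.2]{FO} and \cite[Proposition 2.1]{FujC} respectively. We know of
no earlier source for the counting proof of the upper bound.
\end{enumerate}
None of the results in this remark is assumed below.
\end{remark}

Section \ref{tau_section} carries out the first step, and
Section \ref{plt_section} carries out the second and proves
Theorem \ref{mainthm}. Section \ref{variant_section} is optional. It shows that
Lemma \ref{plt_lem} also shortens Fujita's original route, which uses
condition (c) in place of (d).

\section{Uniform K-stability}\label{tau_section}

Fix a prime divisor $F$ over $X$, and abbreviate $A(F)$, $S(F)$, $\tau(F)$ to
$A$, $S$, $\tau$.

\begin{proposition}\label{tau_prop}
For $0<x<\tau$,
\[
\Bigl(1-\frac{x}{\tau}\Bigr)^n\leq\frac{\vol(L-xF)}{V}
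\leq 1-\Bigl(\frac{x}{\tau}\Bigr)^n.
\]
Consequently $\frac{1}{n+1}\tau\leq S\leq\frac{n}{n+1}\tau$, that is,
$S/n\leq\tau-S\leq nS$.
\end{proposition}

\begin{proof}
Below, $\lambda$ is rational and $k$ is large and divisible.

Let $0\neq s\in H^0(mL)$ and $y:=\ord_F(s)/m$. If $0<x<y$ and $x/y<\lambda<1$,
multiplication by $s^{\lambda k/m}$ embeds $H^0((1-\lambda)kL)$ in
$H^0(kL-kxF)$. Hence $\vol(L-xF)\geq(1-x/y)^nV>0$ for all $x\in(0,y)$. In
particular,
\begin{equation}\label{order}
\ord_F(s)\leq m\tau\quad\text{for all }0\neq s\in H^0(mL).
\end{equation}
By the definition of $\tau$ we can make $y$ arbitrarily close to $\tau$, which
gives the lower bound.

Now let $0<\lambda<x/\tau$. Since $L$ is ample, there is
$s_0\in H^0((1-\lambda)kL)$ with $\ord_F(s_0)=0$. By \eqref{order}, the nonzero
elements of $s_0\cdot H^0(\lambda kL)$ have order at most $\lambda k\tau<kx$
along $F$. So this subspace of $H^0(kL)$ meets $H^0(kL-kxF)$ only in $0$, and
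\[
\dim H^0(\lambda kL)+\dim H^0(kL-kxF)\leq\dim H^0(kL).
\]
Thus $\lambda^nV+\vol(L-xF)\leq V$, and letting $\lambda\to x/\tau$ gives the
upper bound. The last assertion follows by integration.
\end{proof}

\begin{corollary}\label{j_cor}
Let $\delta,\varepsilon\in[0,1)$.
\begin{enumerate}
\item
If $\beta(F)\geq\delta\cdot j(F)$, then $\hat\beta(F)\geq\delta/(n+\delta)$.
\item
If $\hat\beta(F)\geq\varepsilon$, then $\beta(F)\geq(\varepsilon/n)\cdot j(F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $A-S\geq\delta(\tau-S)\geq\delta S/n$, so $S/A\leq n/(n+\delta)$. In
(2), $A\geq S$, so
$A-S\geq\varepsilon A\geq\varepsilon S\geq\varepsilon(\tau-S)/n$.
\end{proof}

\section{Plt blowups}\label{plt_section}

The first lemma is standard, and is quoted in \cite{FujC} from
\cite[Lemma 3.1 (2)]{FujB}. As the latter assumes $\Delta=0$, we include a
proof. Let $\fa_i\subset\sO_X$ be the ideal of functions with $\ord_F\geq i$.

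\begin{lemma}\label{prim_lem}
If $\bigoplus_{i\geq 0}\fa_i$ is a finitely generated $\sO_X$-algebra, then $F$
is primitive. This is the case if $F$ is dreamy.
\end{lemma}

\begin{proof}
Choose $m$ with $\fa_{mi}=\fa_m^i$ for all $i$, and let $\sigma\colon Y\to X$ be
the blowup of $\fa_m$, with $\fa_m\sO_Y=\sO_Y(-E)$. Valuation ideals are
integrally closed, so $Y$ is normal. The algebra
$\bigoplus_i\fa_{mi}/\fa_{mi+1}$ has no zero divisors, so its $\Proj$, which is
$E_{\mathrm{red}}$, is a prime divisor. Since $\sigma_*\sO_Y(-iE)=\fa_{mi}$ for
$i\gg 0$, we get $E=mF$. For the last assertion, localize the algebra of
Definition \ref{F_dfn} (1) at sections of multiples of the ample divisor $L$ and
take the part with $k=0$.
\end{proof}

\begin{definition}\label{max_dfn}
A prime divisor $F$ over $X$ is \emph{maximal} if for every prime divisor
$G\neq F$ over $X$ there is an effective $\Q$-Cartier $\Q$-divisor $D$ on $X$
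with
\begin{equation}\label{maximal}
\frac{\ord_G(D)}{A(G)}<\frac{\ord_F(D)}{A(F)}.
\end{equation}
\end{definition}

The divisor $D$ may depend on $G$, and nothing is asked of its singularities.
This is why we shall not have to construct a complement.

\begin{lemma}\label{plt_lem}
A primitive maximal divisor $F$ is plt-type.
\end{lemma}

\begin{proof}
Let $\sigma\colon Y\to X$ be as in Definition \ref{div_dfn}. Let $G\neq F$ be a
prime divisor over $X$, and let $g$ be the order along $G$ of the $\Q$-Cartier
divisor $F\subset Y$. Take $D$ as in \eqref{maximal}; then $\ord_F(D)>0$. From
$\sigma^*D\geq\ord_F(D)F$ we get $\ord_G(D)\geq g\cdot\ord_F(D)$, so
\eqref{maximal} gives $g/A(G)<1/A(F)$. By \eqref{crepant},
\[
A_{(Y,\Delta_Y+F)}(G)=A(G)-gA(F)>0.\qedhere
\]
\end{proof}

We recall two elementary facts from \cite[\S 4]{BHJ}. The \emph{Gauss extension}
of a valuation $u$ of $\Bbbk(X)$ is the valuation $\tilde u$ of $\Bbbk(X)(t)$
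with
\[
\tilde u\Bigl(\sum_i f_it^i\Bigr)=\min_i\,(u(f_i)+i).
\]
First, a $\G_m$-invariant valuation with value $1$ on $t$ is the Gauss extension
of its restriction to $\Bbbk(X)$ \cite[Lemma 4.2]{BHJ}. Second, let
$u=b\cdot\ord_G$ be divisorial, with $G$ on a model $W$ of $X$. Then $\tilde u$
is monomial with weights $b$ and $1$ along $G\times\A^1$ and $W\times\{0\}$.
Hence it is divisorial, and for the pair
$(\sX',\sB'):=(X\times\A^1,\ \Delta\times\A^1+X\times\{0\})$ we have
\begin{equation}\label{gauss}
A_{(\sX',\sB')}(\tilde u)=b\cdot A(G)+1\cdot 0=A(u).
\end{equation}

\begin{proposition}\label{special_prop}
A special divisor $F$ is maximal.
\end{proposition}

\begin{proof}
Let $(\sX,\sB)$ and $c$ be as in Definition \ref{div_dfn} (3), and put
$v:=c\cdot\ord_F$, so that $\ord_{\sX_0}=\tilde v$. Given $G\neq F$, let $w$ be
the rational multiple of $\ord_G$ with $A(w)=A(v)$. We need an effective
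$\Q$-Cartier $\Q$-divisor $D$ with $w(D)<v(D)$.

Since $\sX$ is proper over $\A^1$ and $\tilde w(t)=1$, the valuation $\tilde w$
has a center on $\sX$, contained in $\sX_0$. It is not a multiple of
$\ord_{\sX_0}$, because $G\neq F$, so it is exceptional over $\sX$. As
$(\sX,\sB)$ is plt,
\begin{equation}\label{plt}
A_{(\sX,\sB)}(\tilde w)>0=A_{(\sX,\sB)}(\tilde v).
\end{equation}

Write $K_X=\DIV(\omega)$ for a rational $n$-form $\omega$, and use
$\omega\wedge dt/t$ to define the canonical divisor of every birational model of
$\sX$. Then $-(K_{\sX'}+\sB')=L\times\A^1$ as $\Q$-divisors. The ample
$\Q$-divisor $\sL:=-(K_\sX+\sB)$ agrees with $L\times\A^1$ away from $\sX_0$,
and so is $\G_m$-invariant. Choose $m>0$ such that $m\sL$ is Cartier and
globally generated. The space $H^0(\sX,m\sL)$ is a $\G_m$-stable subspace of
$\Bbbk(X)[t,t^{-1}]$, so it is spanned by elements $ft^i$ with $f\in\Bbbk(X)^*$
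and $i\in\Z$. One of them generates $\sO_\sX(m\sL)$ at the generic point of the
center of $\tilde w$. For this element put
\[
\sD:=\sL+\tfrac1m\DIV_\sX(ft^i),\qquad D:=L+\tfrac1m\DIV_X(f).
\]
Then $\sD\geq 0$ and $\tilde w(\sD)=0$. Restricting to $\sX\setminus\sX_0$ shows
that $D\geq 0$.

Let $E$ be a prime divisor on a normal model $Z$ dominating $\sX$ and $\sX'$. By
the definition of log discrepancy,
\begin{align*}
A_{(\sX,\sB)}(E)-\ord_E(\sL)&=1+\operatorname{coeff}_E(K_Z)\\
&=A_{(\sX',\sB')}(E)-\ord_E(L\times\A^1).
\end{align*}
With \eqref{gauss}, this gives
$\tilde u(\sL)=u(L)-A(u)+A_{(\sX,\sB)}(\tilde u)$ for every divisorial valuation
$u$ on $X$. Adding $\frac1m\tilde u(ft^i)=\frac1m(u(f)+i)$, we obtain
\begin{equation}\label{key}
\tilde u(\sD)=u(D)-A(u)+A_{(\sX,\sB)}(\tilde u)+\frac im.
\end{equation}
Subtract \eqref{key} for $u=w$ from \eqref{key} for $u=v$. Since $A(v)=A(w)$ and
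$\tilde w(\sD)=0$, we conclude from \eqref{plt} that
\[
v(D)-w(D)=\tilde v(\sD)+A_{(\sX,\sB)}(\tilde w)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that condition (a) of Theorem \ref{vst_thm} holds for $\delta\in[0,1)$.
By (b) and Corollary \ref{j_cor} (1), every prime divisor $F$ over $X$ satisfies
$\hat\beta(F)\geq\delta/(n+\delta)$.

Conversely, let $\varepsilon\in[0,1)$, and suppose only that
$\hat\beta(F)\geq\varepsilon$ whenever $F$ is both dreamy and plt-type. A
special divisor is dreamy, hence primitive by Lemma \ref{prim_lem}, and hence
plt-type by Proposition \ref{special_prop} and Lemma \ref{plt_lem}. By
Corollary \ref{j_cor} (2), condition (d) holds for $\delta=\varepsilon/n$, and
therefore so does (a).

Taking the constants to be zero proves (1), and taking them positive proves (2).
\end{proof}

\section{A variant}\label{variant_section}

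If one quotes only conditions (a)--(c) of Theorem \ref{vst_thm}, then
Theorem \ref{mainthm} follows from Corollary \ref{j_cor}, Lemma \ref{prim_lem}
and the proposition below, a weak form of \cite[Corollary 3.2]{FujC}. The
perturbation in its proof is that of \cite[Theorem 3.1]{FujC} and
\cite[Lemma 1]{XuF}; Lemma \ref{plt_lem} saves us from following a boundary
through a minimal model program. Unlike Section \ref{plt_section}, this route
needs the extraction theorem: \emph{if $(X,\Gamma)$ is klt and
$A_{(X,\Gamma)}(G)<1$, then $G$ is primitive.} (Extract $G$ by
\cite[Corollary 1.4.3]{BCHM}. Its valuation ideals then form a finitely
generated algebra by \cite[Theorem 1.2]{BCHM}, and Lemma \ref{prim_lem}
applies.)

\begin{proposition}\label{variant_prop}
For every primitive $F$ there is a plt-type $G$ with
$\hat\beta(G)\leq\hat\beta(F)$.
\end{proposition}

\begin{proof}
Let $\sigma\colon Y\to X$ be as in Definition \ref{div_dfn}. Take a log
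resolution $\pi\colon W\to Y$ of $(Y,\Delta_Y+F)$ that carries a $\pi$-ample
exceptional divisor, and put $\mu:=\sigma\circ\pi$. Let $E_1,\dots,E_k$ be the
$\pi$-exceptional prime divisors and the components of $\pi_*^{-1}(\Delta_Y+F)$.
By openness of ampleness there is an effective $\Q$-divisor $H=\sum h_iE_i$ such
that $-H$ is $\pi$-ample and the numbers $h_i/A(E_i)$ are distinct.

Put $N:=\pi^*F+\eta H$ for a small rational $\eta>0$. Then $-N$ is $\mu$-ample,
and $\ord_{E_i}(N)/A(E_i)$ is largest for exactly one $E_i=:G$, which also
maximizes $\ord_{E_i}(\pi^*F)/A(E_i)$. Thus $g:=\ord_G(\pi^*F)$ satisfies
$g/A(G)\geq 1/A(F)$. Every section $s$ of a multiple of $L$ has
$\ord_G(s)\geq g\cdot\ord_F(s)$, so $S(G)\geq gS(F)$. Hence
$\hat\beta(G)\leq\hat\beta(F)$.

Rescale $N$ so that $\ord_G(N)=A(G)$. For $b\gg 0$, take a general effective
$M\sim_\Q b\mu^*L-N$ with small coefficients. Then $D:=\mu_*(N+M)\sim_\Q bL$
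satisfies $\mu^*D=N+M$, and
\[
\mu^*(K_X+\Delta+D)=K_W+\sum_i(1-A(E_i))E_i+N+M.
\]
The boundary on the right has simple normal crossing support. Its coefficient is
$1$ along $G$ and less than $1$ elsewhere. By \cite[Corollary 2.31]{KM}, we have
$\ord_G(D)=A(G)$ and $\ord_{G'}(D)<A(G')$ for all prime divisors $G'\neq G$ over
$X$. So $G$ is maximal. It is primitive by the extraction theorem for
$\Gamma=\Delta+(1-\eta')D$ with $0<\eta'\ll 1$, and Lemma \ref{plt_lem} shows
that it is plt-type.
\end{proof}

\end{document}
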